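\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xp}{\mathfrak{p}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cm}{\mathcal{M}}
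\newcommand{\co}{\mathcal{O}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pst}{\mathrm{pst}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\title{Explicit real and $p$-adic height formulas for nodal degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloch, de Jong and Sert\"oz determined the difference between a N\'eron--Tate height on a curve and the height of the limit mixed Hodge structure of a nodal degeneration. We evaluate this difference in every odd dimension, and prove that the same formula relates $p$-adic heights to limit Frobenius structures. For a positive proportion of nodal hypersurfaces the difference is three times the logarithm of the Hessian determinant at the node.
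\end{abstract}
\maketitle

\section{Introduction}

Let $X_0$ be a geometrically integral projective variety of dimension $n=2m-1$ over a number field $K$, smooth except for one node $o$. The blow-up $Y$ of $o$ contains a quadric $Q$ with two rulings, and we write $Z$ for their difference. We assume that $Z$ is homologically trivial on $Y$. This is automatic for curves, and for hypersurfaces of degree at least three~\cite{Schoen}. The following statement was conjectured by Bloch.

\begin{theorem*}[\cite{BJS} for $n=1$, \cite{Bei23} in general]
The Beilinson--Bloch height of $Z$ is congruent, modulo $\Q\cdot\log|\Q^\times|$, to the biextension height of the limit mixed Hodge structure of a smoothing of $X_0$.
\end{theorem*}

To obtain a height from a limit period one must know the error term in this congruence. For $n=1$ it is given by the Main Theorem of~\cite{BJS}. For $n>1$, Beilinson remarks in \cite[\S1.8]{Bei23} that, granting the rationality conjectures of~\cite{Bei87}, the congruence becomes an equality after adding terms defined by local Galois actions. He does not evaluate these terms. The problem of describing them in all dimensions is raised in~\cite{BJS2}, where a cubic threefold is studied numerically. An analogous correction term for degenerating linear subspaces is found in~\cite{BS}.

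We evaluate the error term in every odd dimension. When the node degenerates mildly modulo a prime, the contribution of that prime is given by \emph{the formula for curves}, applied to a plane curve germ inside $X_0$, and no conjecture or regular model of $Y$ is needed. We also prove that \emph{the same error term governs $p$-adic heights}, which appears to be new even for curves.

\subsection{Limits and their heights}

Let $\pi\colon X\to S$ be a flat projective morphism from a smooth variety to a smooth curve, with fiber $X_0$ over $0\in S(K)$. Let $t$ be a coordinate at $0$ and put $\chi=\dd t|_0$. As a function on $X$, $t$ has a non-degenerate critical point at $o$. We enlarge $K$ so that its quadratic part is split.

Let $L_\chi$ be the limit of $\Hg^n(X_t)(m)$ as $t\to0$. It is a mixed Hodge structure for each embedding $K\hookrightarrow\C$ and an $\ell$-adic Galois representation for each $\ell$. In each case it is a biextension of $V=\Hg^n(Y)(m)$. As in~\cite{BJS}, $\hgt(L_\chi)$ is the sum of Hain's heights~\cite{Hain} over all complex embeddings. We write $\hgt(Z)$ for the Beilinson--Bloch height~\cite{Bei87,Bloch}, with the sign that is expected to make it non-negative.

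For a prime $p$, we assume that
\begin{equation}\label{eq:nek}
D_{\cris}(V|_{K_v})^{\varphi=1}=0\qquad\text{for all } v\mid p,
\end{equation}
and we choose complements $U_v$ to $\Fil^m$ in $\Hg^n_{\dR}(Y/K_v)$. Condition~\eqref{eq:nek} holds if $Y$ has good reduction above $p$~\cite{KM}. If $X_0$ is a hypersurface then it holds for every $p$, by the weight-monodromy theorem for hypersurfaces in toric varieties~\cite{BKV}. These data define Nekov\'a\v{r}'s cyclotomic height $\hgt_p(Z)\in\Q_p$~\cite{Nek}. They also define a number $\hgt_p(L_\chi)\in\Q_p$, which involves only the places above $p$; see Section~\ref{sec:local}. For almost all $p$ we compute $\hgt_p(L_\chi)$ by linear algebra from the value at $t=0$ of the Frobenius matrix of the Gauss--Manin connection (Theorem~\ref{thm:frob}).

\subsection{The contribution of a prime}\label{sec:models}

Let $\xp$ be a prime of $K$ and $O$ the strict henselization of $\co_{K,\xp}$. We attach a rational number $e_\xp$ to either of two kinds of model.

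Let $\cx_0$ be a proper flat model of $X_0$ over $O$, with special fiber $\overline X_0$. Let $\overline o$ be the closure of the node and $s$ its closed point. We call $\cx_0$ a \emph{planar model} if the following two conditions hold.
\begin{enumerate}[(P1)]
\item The henselization of $\cx_0$ at $s$ is given by an equation
\[
g(u,v)+x_2y_2+\dots+x_my_m=0,
\]
with $\overline o$ as the zero section. Here $g$ lies in the henselization $O\{u,v\}$ of $O[u,v]$ at the origin, and its reduction $\overline g$ defines a reduced curve.
\item Either $\overline g$ has a single branch, or the specialization map $\Hg^{2m}(\overline X_0,\Q_\ell)\to\Hg^{2m}(X_{0,\overline K},\Q_\ell)$ is injective for every $\ell$ invertible in $O$.
\end{enumerate}
For a hypersurface, (P1) holds as soon as $s$ is an isolated singularity of $\overline X_0$ whose Hessian has corank at most two (Lemma~\ref{lem:split}). If $\overline g$ has a single branch, nothing is required of $\overline X_0$ away from~$s$.

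Let $\cc$ be a resolution of the germ $\cc_0=\Spec O\{u,v\}/(g)$. By Witt cancellation, the quadratic part of $t$ restricts on the $(u,v)$-plane to a product $x_1y_1$ of linear forms. Let $P_1,P_2$ be the points of $\cc$ above $o$ at which $x_1$, respectively $y_1$, is a coordinate. Let $\val_\xp\chi$ be the valuation of $\dd x_1|_{P_1}\otimes\dd y_1|_{P_2}$ with respect to the lattice defined by $\cc$. Let $\Phi$ be the unique exceptional $\Q$-divisor such that $\overline P_1-\overline P_2+\Phi$ has degree zero on each exceptional curve. We set
\begin{equation}\label{eq:planar}
e_\xp=\val_\xp\chi+2\,(\overline P_1\cdot\overline P_2)-\big((\overline P_1-\overline P_2)\cdot\Phi\big).
\end{equation}

At the other primes we make the usual assumption under which $\hgt(Z)$ is defined. In Section~\ref{sec:cycles} we write down disjoint cycles $A$ and $B$ on $Y$, rationally equivalent to $(-1)^{m-1}Z$ and $Z$. An \emph{admissible regular model} is a regular proper flat model of $Y$ over $O$, together with a vertical $\Q$-cycle $\Psi$ such that $\overline A+\Psi$ is homologically trivial on the special fiber. For such a model we set
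\begin{equation}\label{eq:regular}
e_\xp=-\big((\overline A+\Psi)\cdot\overline B\big).
\end{equation}
For hypersurfaces, Proposition~\ref{prop:linear} rewrites this in terms of linear sections of $X_0$.

\subsection{Statement of the main theorem}

Let $\log_p$ be the $p$-adic logarithm with $\log_pp=0$.

\begin{mainthm*}
Suppose that at every prime $\xp$ we are given a planar model or an admissible regular model. Then $\hgt(Z)$ is defined, almost all $e_\xp$ vanish, and
\begin{equation}\label{eq:mainR}
\hgt(Z)=\hgt(L_\chi)+\sum_\xp e_\xp\log\Nm(\xp).
\end{equation}
Moreover, for every $p$ satisfying~\eqref{eq:nek} and every choice of the $U_v$,
\begin{equation}\label{eq:mainp}
\hgt_p(Z)=\hgt_p(L_\chi)+\sum_\xp e_\xp\log_p\Nm(\xp).
\end{equation}
\end{mainthm*}

For $n=1$ admissible regular models always exist, and \eqref{eq:mainR} is the Main Theorem of~\cite{BJS}; see Remark~\ref{rem:curves}.

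For many hypersurfaces the sum has a closed form. Let $d\ge3$ and let $X_t\subset\PP^{n+1}$ be given by
\begin{equation}\label{eq:hyp}
x_0^{d-2}f_2+x_0^{d-3}f_3+\dots+f_d=t\,x_0^d,
\end{equation}
where $f_j$ is a form of degree $j$ over $\co_K$ in the other $n+1$ variables. Let $\Delta$ be the determinant of the Hessian matrix of $f_2$. We say that $X_0$ has a \emph{cusp modulo $\xp$} if the reduction of the quadric $f_2=0$ has exactly one singular point and $f_3$ does not vanish there.

\begin{corollary*}
Suppose that for each $\xp$, either $X_0$ has a cusp modulo $\xp$, or the reduction of $X_0$ is smooth except for at most $\min(d+1,\,m(d-2))$ nodes. Then, for all primes $p$,
\[
\hgt(Z)=\hgt(L_\chi)+3\log|\Nm_{K/\Q}\Delta|,\qquad
\hgt_p(Z)=\hgt_p(L_\chi)+3\log_p\Nm_{K/\Q}\Delta .
\]
\end{corollary*}

The existence of $\hgt(Z)$ is part of the conclusion. For each $(n,d)\neq(1,3)$, the hypothesis holds for a positive proportion of the equations~\eqref{eq:hyp} with coefficients in $\Z$ (Remark~\ref{rem:density}).

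\subsection{Overview of the paper}

Section~\ref{sec:biext} recalls the local invariants of a biextension at the three kinds of place.

In Section~\ref{sec:node} we describe $L_\chi$ by an explicit cohomology class supported at the node, and identify it with the biextension of the pair $A,B$ (Theorem~\ref{thm:compare}).

In Section~\ref{sec:finite} we extend that class over a planar model, starting from a unit on the curve germ. This yields~\eqref{eq:planar} (Theorem~\ref{thm:planar}).

Section~\ref{sec:frob} treats the limit Frobenius structure. In Section~\ref{sec:proof} we prove the main theorem and its corollary, and say what is left open.

\section{Biextensions and their local heights}\label{sec:biext}

This section fixes notation and signs. The material is known; see \cite{Bei87,Hain,Nek,Scholl}.

\subsection{Cohomological conventions}

Let $k$ be a field of characteristic zero. We work either in the \emph{Hodge setting}, with $k=\C$ and mixed Hodge modules~\cite{Saito}, or in the \emph{$\ell$-adic setting}, with constructible $\Q_\ell$-complexes. The constant object is $\one$. Geometric cohomology $\Hg^i(U)$ is a mixed Hodge structure or a Galois representation. Absolute cohomology is $\HH^i(U,\mathcal F)=\Hom(\one_U,\mathcal F[i])$, and we abbreviate $\HH^i(U,\one(j))$ to $\HH^i(U,j)$. A unit $u$ has a Kummer class $[u]\in\HH^1(U,1)$. For a closed subset $T$, we write $\cj_T$ for the extension by zero of $\one$ from the complement of $T$.

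If $U$ is smooth and $T$ has codimension at least $c$, then $\HH^i_T(U,j)=0$ for $i<2c$, and $\HH^{2c}_T(U,c)$ is the space of cycles of codimension $c$ supported on $T$. We refer to this as \emph{purity}. A \emph{chain} on $U$ is a finite sum $\Theta=\sum(W_i,h_i)$, where $W_i$ has codimension $m-1$ and $h_i$ is an invertible rational function on $W_i$. By purity, the Gysin images of the $[h_i]$ glue to a unique class
\[
[\Theta]\in\HH^{n}_{\bigcup W_i}(U\setminus|\divv\Theta|,m),
\]
whose boundary is the class of the cycle $\divv\Theta=\sum\divv(h_i)$.

For a function $r$, let $\psi_r$ be the nearby cycles functor, shifted so that there is a natural map $\mathcal F|_{r=0}\to\psi_r\mathcal F$. In the $\ell$-adic setting it is formed with a compatible system of roots of $r$. The natural map is an isomorphism for $\mathcal F=\one_W$ when $r$ is smooth on $W$. The functor $\psi_r$ depends only on the restriction to $r\ne0$, and it sends the morphism $[r]\colon\one\to\one(1)[1]$ to zero. We have $L_\chi=\Hg^n(X_0,\psi_t\one)(m)$.

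\subsection{The biextension of two cycles}

A \emph{biextension} of $V$ is a filtered object $E$ whose graded pieces are identified with $\one(1)$, $V$ and $\one$. For $c\in k^\times$, let $E*c$ be its Baer sum with the Kummer extension of $c$.

Let $A$ be a homologically trivial cycle of codimension $m$ on $Y$. A class $w\in\HH^{2m}(Y,\cj_{|A|}(m))$ that vanishes in geometric cohomology defines an extension of $\one$ by $\Hg^n(Y,|A|)(m)$. The kernel of the surjection $\Hg^n(Y,|A|)(m)\to V$ maps to $\one(1)$ by integration over $A$. Pushing out gives a biextension $E(A,w)$.

If $w$ is the class of a homologically trivial cycle $B$ disjoint from $A$, we obtain the usual biextension $E(A,B)$, a subquotient of $\Hg^n(Y\setminus|B|,|A|)(m)$. Its two extension classes are the Abel--Jacobi class of $B$ and the dual of that of $A$. We choose the sign of the identification with $\one(1)$ so that
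\begin{equation}\label{eq:principal}
E\big(A,B+\divv(W,u)\big)\simeq E(A,B)*u(A\cdot W)
\end{equation}
whenever $A$ meets $W$ transversally, in points where $u$ is a unit.

\subsection{Local invariants}\label{sec:local}

At each place of $K$ one splits $V$ off from $E=E(A,B)$ and retains a Kummer extension $T$.

\subsubsection{Archimedean places}
For $\sigma\colon K\hookrightarrow\C$, the real mixed Hodge structure of $E$ is $V_\R\oplus T$. Here $T$ is the Kummer extension of a unique real number $\tau_\sigma(E)>0$. Hain's height is $\log\tau_\sigma(E)$, and we put $\hgt(E)=\sum_\sigma\log\tau_\sigma(E)$.

\subsubsection{Primes not dividing $\ell$}
Suppose that both extension classes of $E$ vanish on the inertia group $I_\xp$. Then $E=V\oplus T$ as a representation of $I_\xp$. As a subobject, $T$ depends on only one of the two splittings, and as a quotient it depends on only the other. So its class is well defined. The valuation identifies $\Hg^1(I_\xp,\Q_\ell(1))$ with $\Q_\ell$, and we denote the resulting number by $\val_\xp(E)$.

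This is Beilinson's local index. Suppose that $B$ is rationally equivalent to $\pm A$ and that we have an admissible regular model. Then the index is defined, and by \cite[\S2]{Bei87} (see also~\cite{Scholl}) we have
\begin{equation}\label{eq:index}
\val_\xp(E(A,B))=\big((\overline A+\Psi)\cdot\overline B\big).
\end{equation}

\subsubsection{Places $v$ above $p=\ell$}
The representation $E$ is potentially semistable at $v$. In the category of $(\varphi,N,\Gal)$-modules, $\Ext^\bullet(\one,D_{\pst}V)$ is computed by a three-term complex of Euler characteristic zero. The group in degree $0$ vanishes by~\eqref{eq:nek}. The group in degree $2$ is dual to it, because $V\simeq V^\vee(1)$. Hence all three vanish, and there is a unique decomposition $D_{\pst}E=D_{\pst}V\oplus T$.

We filter $T_{\dR}$ by the projection of the line $\Fil^0D_{\dR}E\cap(U_v\oplus T_{\dR})$. Then $T$ is the filtered module of a Kummer extension, whose class is an element $\tau_v(E)\in K_v^\times\widehat\otimes\,\Q_p$. We put
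\[
\hgt_p(E)=\sum_{v\mid p}\log_p\Nm_{K_v/\Q_p}\tau_v(E).
\]

\subsection{Global pairings}

The Beilinson--Bloch pairing is defined when each $\val_\xp(E)$ exists and is a rational number independent of $\ell$. This pairing and Nekov\'a\v{r}'s are then
\begin{equation}\label{eq:global}
\begin{aligned}
\langle A,B\rangle&=\hgt(E)-\sum_\xp\val_\xp(E)\log\Nm(\xp),\\
\langle A,B\rangle_p&=\hgt_p(E)-\sum_{\xp\nmid p}\val_\xp(E)\log_p\Nm(\xp).
\end{aligned}
\end{equation}
Both depend only on the rational equivalence classes of $A$ and $B$. Our signs are those of N\'eron's pairing on a curve. We set $\hgt(Z)=(-1)^{m-1}\langle Z,Z\rangle$ and $\hgt_p(Z)=(-1)^{m-1}\langle Z,Z\rangle_p$.

\section{The limit of a nodal degeneration}\label{sec:node}

In this section $X/S$ is defined over a field $k$ of characteristic zero over which the quadratic part of $t$ splits. In the Hodge setting, Beilinson \cite[\S1.9]{Bei23} uses motives to show that $L_\chi$ differs from the biextension of a pair of cycles by some element of the field of definition. We need to know this element, and we need the $\ell$-adic setting as well.

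\subsection{Two disjoint cycles}\label{sec:cycles}

A \emph{frame} for $\chi$ is a system of linear coordinates $x_1,y_1,\dots,x_m,y_m$ on $T_oX=T_oX_0$ in which the quadratic part of $t$ is $\sum x_iy_i$. Fix a frame and write $x'=(x_2,\dots,x_m)$ and $y'=(y_2,\dots,y_m)$. The quadric $Q$ contains the linear spaces
\begin{align*}
\Lambda_1&=\{y_1=y'=0\},&\Lambda_2&=\{x_1=y'=0\},\\
\Lambda_1'&=\{y_1=x'=0\},&\Lambda_2'&=\{x_1=x'=0\}.
\end{align*}
Two maximal linear subspaces lie in the same ruling exactly when their intersection has even codimension in each. So we may take $Z=\Lambda_1-\Lambda_2$, and
\[
A=\Lambda_1'-\Lambda_2'
\]
is rationally equivalent to $(-1)^{m-1}Z$. The set $|A|\cap|Z|$ consists of the two points $P_j=\Lambda_j\cap\Lambda_j'$, and these intersections are transversal in $Q$.

Lift the $x_i,y_i$ to regular functions near $o$. The locus $y'=0$ in $X_0$ has tangent cone $\{x_1y_1=y'=0\}$. Let $W\subset Y$ be the closure of its strict transform. Then $W\cap Q=\Lambda_1\cup\Lambda_2$ as schemes. Thus $W$ is smooth and transversal to $Q$ at $P_1$ and $P_2$, and $A\cdot W=P_1-P_2$.

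The function $x_1$ is a local equation for $Q$ at $P_1$, and $y_1$ is one at $P_2$. The semilocal ring of $W$ at these two points is regular, so we can choose an invertible rational function $h$ on $W$ such that
\begin{equation}\label{eq:compatible}
hx_1\text{ is regular with value }1\text{ at }P_1,\qquad h/y_1\text{ is regular with value }1\text{ at }P_2.
\end{equation}
Then the cycle
\[
B=Z+\divv(W,h)
\]
is disjoint from $A$. For $m=1$, condition~\eqref{eq:compatible} is the notion of compatible function from \cite[\S4.3]{BJS}, which goes back to Gross~\cite{Gross}.

\begin{theorem}\label{thm:compare}
In both settings there is an isomorphism $L_\chi\simeq E(A,B)$ under which $\Hg^n(X_0)(m)$ is the kernel of the map to $\one$. For $\lambda\in k^\times$ we have $L_{\lambda\chi}\simeq L_\chi*\lambda^{-1}$.
\end{theorem}

We use this isomorphism to identify the outer graded pieces of $L_\chi$. Any other identification multiplies the height by a constant. The last assertion therefore shows that our normalization of $\hgt(L_\chi)$ is that of \cite[\S1.1]{BJS}.

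\subsection{A class supported at the node}

Let $M=\A^{2m}$, with the function $t=\sum x_iy_i$ and zero fiber $M_0$. Let $\Pi_j\subset M_0$ be the cone over $\Lambda_j$, and put $\Pi_0=\Pi_1\cap\Pi_2$. On the smooth variety $M_0\setminus\{0\}$ the chain
\[
\Xi=(\Pi_1,x_1)+(\Pi_2,y_1^{-1})
\]
has divisor zero. Let $\xi\in\HH^n(M_0\setminus\{0\},m)$ be its class.

A \emph{chart} for $\chi$ is a common \'etale neighbourhood of $o\in X_0$ and $0\in M_0$ that induces a frame for $\chi$. We always shrink it so that the fibers over $o$ and $0$ consist of one $k$-point. A \emph{Morse chart} is one that comes from a common \'etale neighbourhood of $X$ and $M$ on which the two functions $t$ agree. By the Morse lemma, every frame is induced by a Morse chart.

Given a chart, excision turns the boundary of $\xi$ into classes
\[
z\in\HH^{2m}_o(X_0,m),\qquad w\in\HH^{2m}_o(X_0,\cj_o(m))=\HH^{2m}_Q(Y,\cj_Q(m)),
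\]
according as the boundary is formed with coefficients in $\one$ or in $\cj_o$. The class $w$ maps to $z$. Let $Y'\to Y$ be the \'etale neighbourhood of $Q$ given by the chart, and let $\Xi'$ be the strict transform of $\Xi$ on $Y'$. Then $\divv\Xi'=Z$. Hence $z$ pulls back to the class of $Z$ in $\HH^{2m}_Q(Y,m)$, and in particular $z\neq0$. (Lifts of cycles to classes supported at the vertex of a cone occur in $K$-theory in~\cite{RS}.)

Since $\Hg^n(Q)=0$, the map $\Hg^{2m}(X_0)\to\Hg^{2m}(Y)$ is injective. As $Z$ is homologically trivial, $z$ vanishes in the geometric cohomology of $X_0$.

\begin{lemma}\label{lem:limit}
For a Morse chart, $L_\chi$ is the extension of $\one$ by $\Hg^n(X_0)(m)$ defined by $z$.
\end{lemma}

\begin{proof}
Let $D=\{y'=0\}\subset M$. On $D$ we have $t=x_1y_1$, so $x_1$ is a unit on $D\setminus M_0$. The chain $(D,x_1)$ thus has a class on $M\setminus M_0$. Applying $\psi_t$ and composing with $\one\to\psi_t\one$ gives a class $\tilde\xi\in\HH^n(M_0,\psi_t\one(m))$.

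Away from $\Pi_0$ the function $t$ is smooth on both $M$ and $D$. Near $\Pi_1\setminus\Pi_0$ the function $x_1$ is a unit on $D$. Near $\Pi_2\setminus\Pi_0$ we have $[x_1]=[t]-[y_1]$, and $\psi_t$ kills $[t]$. So $\tilde\xi=\xi$ on $M_0\setminus\Pi_0$. As $\Pi_0$ has codimension $m$, purity gives the same equality on $M_0\setminus\{0\}$. Since $\tilde\xi$ is defined across the origin, the image of $z$ in $\HH^{2m}_o(X_0,\psi_t\one(m))$ is zero.

Let $\phi$ be the cone of $\one_{X_0}\to\psi_t\one$. It is supported at $o$, has rank one, and lies in degree $n$. By the above, the morphism $z\colon\one_o\to\one_{X_0}(m)[2m]$ factors through a morphism $\one_o\to\phi(m)[n]$. The latter is non-zero, hence an isomorphism. We obtain a distinguished triangle
\[
\one_{X_0}(m)[n]\longrightarrow\psi_t\one(m)[n]\longrightarrow\one_o\xrightarrow{\ z\ }\one_{X_0}(m)[n+1],
\]
and the lemma follows on taking geometric cohomology.
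\end{proof}

\begin{lemma}\label{lem:move}
For any chart inducing our frame, $w$ and $[B]$ have the same image in $\HH^{2m}(Y,\cj_{|A|}(m))$.
\end{lemma}

\begin{proof}
On $Y'$ the chain $\Theta=\Xi'+(W,h)$ has divisor $B$. Let $\theta\in\HH^n(Y'\setminus|B|,m)$ be its class. We first show that $\theta$ restricts to zero on $|A|$.

The support of $\Theta$ meets $|A|$ only in $P_1$ and $P_2$. So the restriction is a sum of two classes, coming from $\HH^n_{P_j}(|A|,m)=\HH^1(k,1)$ for $j=1,2$. Near $P_1$, let $r$ be the chosen lift of $x_1$, a local equation for $Q$. There $\Theta$ has the form $(W_1,ru_1)+(W_2,r^{-1}u_2)$. Both $W_i$ are smooth and cut $Q$ transversally in $\Lambda_1$. The $u_i$ are units with value $1$ at $P_1$, by~\eqref{eq:compatible} and because the chart induces our frame.

We may compute the restriction of $[\Theta]$ to $Q$, with its supports, by applying $\psi_r$. This can be done term by term, and it kills $[r]$. The result is the class of $(\Lambda_1,u_1u_2)$. Its restriction to $\Lambda_1'$ is the Kummer class of $(u_1u_2)(P_1)=1$, which is zero. The same argument applies at $P_2$, with $y_1$ in place of $x_1$. Hence $\theta$ lifts to $\HH^n(Y'\setminus|B|,\cj_{|A|}(m))$.

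Put $\Sigma=Q\cup|B|$, and let $\eta\in\HH^n(Y\setminus\Sigma,m)$ be the class of $(W,h)$. Consider
\[
\partial\eta+w-[B]\in\HH^{2m}_\Sigma(Y,\cj_{|A|}(m)).
\]
This class vanishes on $Y\setminus Q$, where $\divv(W,h)=B$. On $Y'$ we have $\partial\eta+w=\partial(\theta|_{Y'\setminus\Sigma})$. By naturality this is the boundary of the lift of $\theta$, which is $[B]$. So the class vanishes on $Y'$ too. By purity $\HH^{2m-1}_{|B|}(Y'\setminus Q,m)=0$, and the Mayer--Vietoris sequence shows that the class is zero. Forgetting supports kills $\partial\eta$ and proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}

The map $\Hg^n(X_0)=\Hg^n(Y,Q)\to\Hg^n(Y)$ is onto, and its kernel is the cokernel of $\Hg^{n-1}(Y)\to\Hg^{n-1}(Q)$. The space $\Hg^{n-1}(Q)$ has dimension two. The image of $\Hg^{n-1}(Y)$ contains a power of the hyperplane class, and it is killed by the non-zero functional $\int_A$. So $\int_A$ is an isomorphism on the cokernel.

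It follows that, for any chart, $E(A,w)$ is the extension of $\one$ by $\Hg^n(X_0)(m)$ defined by $z$. For a Morse chart, the two lemmas now give $L_\chi\simeq E(A,w)=E(A,B)$.

For $\lambda\chi$ we use the frame $(\lambda x_i,y_i)$. This leaves $A$ and $W$ unchanged, and replaces $h$ by $hu$ with $u(P_1)=\lambda^{-1}$ and $u(P_2)=1$. The last assertion follows from~\eqref{eq:principal}.\qed

\medskip
Lemma~\ref{lem:move} holds for every chart, so the proof also gives the following.

\begin{corollary}\label{cor:split}
Suppose that, for some chart for $\chi$, the image of $z$ in $\HH^{2m}(X_0,m)$ is zero. Then the surjection $L_\chi\to\one$ splits.
\end{corollary}

\section{Reduction to a plane curve}\label{sec:finite}

Here we compute the local index of $L_\chi$ at a prime $\xp$ with a planar model. We keep the notation of Section~\ref{sec:models}. Let $k$ be the fraction field of $O$, so that the absolute Galois group of $k$ is $I_\xp$.

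\begin{theorem}\label{thm:planar}
Suppose that $X_0$ has a planar model at $\xp$. Then for every $\ell$ invertible in $O$, the index $\val_\xp(L_\chi)$ is defined and equals $-e_\xp$, with $e_\xp$ as in~\eqref{eq:planar}.
\end{theorem}

The idea is to find $\lambda$ such that the class $z$ for $\lambda\chi$ extends over the model. We first do this on the curve germ. We then add the variables $x',y'$ by a Gysin map, in analogy with Kn\"orrer periodicity~\cite{Kno}.

\subsection{A unit on the curve germ}

\begin{lemma}\label{lem:unit}
There exist an integer $N\ge1$ and a unit $\varepsilon$ on $\cc_0\setminus\overline o$ with leading terms $\alpha x_1^N$ at $P_1$ and $\beta y_1^{-N}$ at $P_2$, where $\alpha,\beta\in k^\times$. For any such unit,
\[
e_\xp=\frac1N\val_\xp(\beta/\alpha).
\]
\end{lemma}

\begin{proof}
The scheme $\cc_0\setminus\overline o$ is regular, because $X_0\setminus\{o\}$ is smooth and $\overline g$ is reduced. The normalization of $\cc_0$ is semilocal, excellent and two-dimensional, and its closed points have residue fields algebraic over a finite field. The class group of such a normal scheme is torsion \cite[Th\'eor\`eme~2.8]{MB}. So some multiple $N(\overline P_1-\overline P_2)$ is the divisor of a function $\varepsilon$ on the normalization. This proves existence.

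On $\cc$, the divisor of any such $\varepsilon$ is $N(\overline P_1-\overline P_2)$ plus an exceptional divisor. It has degree zero on each exceptional curve, so it equals $N(\overline P_1-\overline P_2+\Phi)$. Let $\zeta_j$ be a local equation for $\overline P_j$. Write $\dd x_1=c_1\dd\zeta_1$ at $P_1$ and $\dd y_1=c_2\dd\zeta_2$ at $P_2$, so that $\val_\xp\chi=\val_\xp(c_1c_2)$. Restricting $\varepsilon\zeta_1^{-N}$ to $\overline P_1$ and $\varepsilon\zeta_2^N$ to $\overline P_2$ gives
\[
\val_\xp(\alpha c_1^N)=N\big(\overline P_1\cdot(\Phi-\overline P_2)\big),\qquad
\val_\xp(\beta c_2^{-N})=N\big(\overline P_2\cdot(\Phi+\overline P_1)\big).
\]
Subtract the first equality from the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}

Take $\varepsilon$ as in Lemma~\ref{lem:unit}. Choose $\lambda$ with $\lambda^N=\alpha/\beta$ and put $k'=k(\lambda)$.

\subsubsection{A class on the model}
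We descend $g$ and $\varepsilon$ to an \'etale neighbourhood $\mathcal U$ of the zero section of $\A^2_O$. From now on $\cc_0$ denotes the locus $g=0$ in $\mathcal U$. We may assume that $\cc_0\setminus\overline o$ is smooth over $O$ and that $\varepsilon$ is a unit on it. In $\cm=\mathcal U\times\A^{2m-2}$, consider
\[
\cm_0=\Big\{g+\sum_{i\ge2}x_iy_i=0\Big\},\qquad\cd=\{y'=0\},\qquad\cd_0=\cd\cap\cm_0=\cc_0\times\A^{m-1},
\]
and let $\Pi=\overline o\times\A^{m-1}\subset\cd_0$. By (P1), $\cm_0$ and $\cx_0$ have a common \'etale neighbourhood of~$\overline o$.

Restrict the Gysin morphism $\one_\cd\to\one_\cm(m-1)[2m-2]$ to $\cm_0$, and precompose with pullback along $\cd_0\to\cc_0$. This gives a map
\[
\gamma\colon\HH^2_{\overline o}(\cc_0,1)\longrightarrow\HH^{2m}_\Pi(\cm_0,m).
\]
It is compatible with passage to either fiber and with \'etale localization on $\mathcal U$. Away from $\Pi$, the intersection of $\cd$ with $\cm_0$ is transversal. So on either fiber, $\gamma$ sends the boundary of the Kummer class of a unit to the boundary of the class of the corresponding chain on $\cd_0$. Put $c=\frac1N\partial[\varepsilon]\in\HH^2_{\overline o}(\cc_0,1)$.

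\subsubsection{Its generic fiber}
The quadratic part of $t$ is $\mu$ times that of $g+\sum_{i\ge2}x_iy_i$, for some $\mu\in k^\times$. By the Morse lemma, we can write $\mu g=\tilde x_1\tilde y_1$ on an \'etale neighbourhood of the origin in $\mathcal U_k$, where $\tilde x_1,\tilde y_1$ have linear parts $x_1,y_1$. Then
\[
(\lambda\tilde x_1,\ \tilde y_1,\ \lambda\mu x',\ y')
\]
is a chart for $\lambda\chi$ over $k'$. Let $z$ be its class.

Let $\varepsilon_0$ be the function on the punctured nodal curve equal to $\lambda\tilde x_1$ on the first branch and to $\tilde y_1^{-1}$ on the second. The chain $\Xi$ of our chart is $(\cd_0,\varepsilon_0)$. The quotient $\varepsilon/\varepsilon_0^N$ takes the same value $\beta$ at $P_1$ and $P_2$, so it is a unit at the node. Therefore $c=\partial[\varepsilon_0]$ over $k'$, and $\gamma(c)$ restricts over $k'$ to the image of $z$.

\subsubsection{Its support}
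The scheme $\cm_0$ is smooth over $O$ along $\Pi\setminus\overline o$, which is itself smooth of codimension $m$. Relative purity gives an exact sequence
\begin{equation}\label{eq:support}
0\longrightarrow\HH^{2m}_{\overline o}(\cm_0,m)\longrightarrow\HH^{2m}_\Pi(\cm_0,m)\longrightarrow\HH^0(\Pi\setminus\overline o,0),
\end{equation}
and likewise on each fiber. The image of $\gamma(c)$ in the last group is a locally constant function that vanishes over $k'$, so it is zero. Hence $\gamma(c)$ comes from a unique class
\[
\tilde z\in\HH^{2m}_{\overline o}(\cm_0,m)=\HH^{2m}_{\overline o}(\cx_0,m),
\]
and $\tilde z$ restricts to $z$ over $k'$.

\subsubsection{Its special fiber}
We claim that $\tilde z$ maps to zero in $\HH^{2m}(\cx_0,m)$. By proper base change this group is $\Hg^{2m}(\overline X_0)(m)$. The specialization map sends $\tilde z$ to the geometric class of $z$, which is zero. This proves the claim when that map is injective.

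Suppose instead that $\overline g$ has one branch. For $m\ge2$, the value of $N\gamma(c)$ in the last group of~\eqref{eq:support} is, on the special fiber, the order of $\varepsilon$ along this branch. So this order is zero. That is a statement about $g$ and $\varepsilon$ alone, and hence holds for $m=1$ too. The order identifies the second local cohomology of a unibranch curve with $\Q_\ell$, so $c$ vanishes on the special fiber. The same is then true of $\gamma(c)$ and, by~\eqref{eq:support}, of $\tilde z$. This proves the claim.

\subsubsection{Conclusion}
By the claim, $z$ maps to zero in $\HH^{2m}(X_{0,k'},m)$. By Corollary~\ref{cor:split}, the surjection $L_{\lambda\chi}\to\one$ splits over $k'$. In particular the Abel--Jacobi class of $Z$ vanishes over $k'$, and hence over $k$. Both extension classes of $L_\chi$ are given by this class up to sign, so $\val_\xp(L_\chi)$ is defined. The splitting also shows that the Kummer summand of $L_{\lambda\chi}\simeq L_\chi*\lambda^{-1}$ is trivial. Thus $\val_\xp(L_\chi)=\frac1N\val_\xp(\alpha/\beta)$, which is $-e_\xp$ by Lemma~\ref{lem:unit}.\qed

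\subsection{Local terms for hypersurfaces}

Let $X_t$ be given by~\eqref{eq:hyp}. Near $o$ we have $t=f$, where $f=f_2+\dots+f_d$. The first lemma is the usual splitting lemma of singularity theory.

\begin{lemma}\label{lem:split}
Suppose that the Hessian matrix of $f_2$ has corank at most two modulo $\xp$. Then $f=g(u,v)+\sum_{i\ge2}x_iy_i$ in suitable henselian coordinates over $O$. Modulo terms of degree at least four, $g$ is the restriction of $f$ to a plane. If $s$ is an isolated singularity of $\overline X_0$, then (P1) holds.
\end{lemma}

\begin{proof}
Choose linear coordinates $(u,v,\mathbf w)$ over $O$ in which $f_2$ is the sum of a form $g_2(u,v)$ and a form in $2m-2$ variables $\mathbf w$ with invertible Hessian. By Hensel's lemma, the equations $\partial f/\partial\mathbf w=0$ have a solution $\mathbf w_0(u,v)$ with entries in $(u,v)^2O\{u,v\}$. Put $g=f(u,v,\mathbf w_0)$, so that $g\equiv f(u,v,0)$ modulo $(u,v)^4$.

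The difference $f-g$ is a non-degenerate quadratic form in $\mathbf w-\mathbf w_0$ with coefficients in a strictly henselian ring. Its rank is even, so it is hyperbolic, also in residue characteristic two. Finally, the singular locus of $\overline X_0$ near $s$ is that of $\overline g=0$.
\end{proof}

If $\xp\nmid\Delta$, the same argument applied to all variables gives $g=x_1y_1$. Then \eqref{eq:planar} gives $e_\xp=0$.

\begin{lemma}\label{lem:cusp}
If $X_0$ has a cusp modulo $\xp$, then its closure in $\PP^{n+1}_O$ is a planar model and $e_\xp=3\val_\xp\Delta$.
\end{lemma}

\begin{proof}
The Hessian has corank one in odd residue characteristic and corank two in residue characteristic two, so Lemma~\ref{lem:split} applies. Write $g=g_2+g_3+\cdots$. Then $\overline g_2$ is the square of a non-zero linear form that does not divide $\overline g_3$. So $\overline g$ is reduced and has one branch, and the model is planar.

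Factor $g_2=x_1y_1$ into primitive linear forms. Let $\ee_1,\ee_2$ be primitive vectors with $y_1(\ee_1)=x_1(\ee_2)=0$. Both $g_3(\ee_j)$ are units, so the lines $x_1=0$ and $y_1=0$ meet the germ $\cc_0$ only along $\overline o$. Thus $\varepsilon=y_1/x_1$ is a unit on $\cc_0\setminus\overline o$. The equation $x_1y_1+g_3+\dots=0$ shows that $N=1$ and
\[
\alpha=-g_3(\ee_1)/x_1(\ee_1)^3,\qquad\beta=-y_1(\ee_2)^3/g_3(\ee_2).
\]
Up to units, $x_1(\ee_1)$ and $y_1(\ee_2)$ both equal the determinant of the pair $(x_1,y_1)$, and $\Delta$ equals its square. Now apply Lemma~\ref{lem:unit}.
\end{proof}

\begin{remark}
The same unit $y_1/x_1$ works for $g=v^2-c^2u^2-u^{2j+1}$ with $0\ne c\in\xp$. It gives $N=2j-1$ and $e_\xp=\frac{2j+1}{2j-1}\val_\xp\Delta$. So denominators already arise from germs with one branch.
\end{remark}

For an arbitrary prime with an admissible regular model, we can replace $B$ by linear sections. Choose linear coordinates over $K$ with $f_2=\sum x_iy_i$. Let $a$ and $b$ be the coefficients of $x_1^3$ and $y_1^3$ in $f_3$, and suppose that $ab\ne0$. For $n\ge3$ this can be arranged unless $f_2$ divides $f_3$. Let $T_j$ be the strict transform in $Y$ of the cycle cut out on $X_0$ by the projective $m$-plane with affine part $\Pi_j$.

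\begin{proposition}\label{prop:linear}
We have $L_\chi\simeq E(A,T_2-T_1)*ab$, and~\eqref{eq:regular} becomes
\[
e_\xp=-\val_\xp(ab)+\big((\overline A+\Psi)\cdot(\overline T_1-\overline T_2)\big).
\]
\end{proposition}

\begin{proof}
Take for $W$ the strict transform of the cycle cut out on $X_0$ by $y'=0$. On it we have $x_1y_1+f_3+\dots=0$. So $y_1/x_1^2$ is a unit at $P_1$ with value $-a$, and $x_1/y_1^2$ is a unit at $P_2$ with value $-b$. Hence $Z+\divv(W,x_1/y_1)=T_2-T_1$, and this cycle is disjoint from $A$. A function satisfying~\eqref{eq:compatible} has the form $ux_1/y_1$ with $u(P_1)=-a$ and $u(P_2)=-1/b$. Now use Theorem~\ref{thm:compare}, \eqref{eq:principal} and~\eqref{eq:index}.
\end{proof}

\section{The limit Frobenius structure}\label{sec:frob}

The number $\hgt(L_\chi)$ is computed from a limit period matrix \cite[Theorem~2.9]{BJS}. In this section we compute $\hgt_p(L_\chi)$ from the limit Frobenius structure, an object studied algorithmically by Lauder~\cite{Lauder}.

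Call a place $v\mid p$ \emph{good} if $p>n+2$, the extension $K_v/\Q_p$ is unramified, and the following holds after shrinking $S$. The map $\pi$ extends to a projective morphism $\cx\to\mathcal S$ of smooth $\co_v$-schemes, $t$ is an \'etale coordinate on $\mathcal S$ whose zero locus is a section, and the critical locus of $t$ on $\cx$ is a section of non-degenerate critical points. All but finitely many places are good.

Let $\ch$ be the canonical extension over $t=0$ of the Gauss--Manin bundle of the $\Hg^n_{\dR}(X_t/K_v)$. Its fiber $\ch_0$ carries the limit Hodge filtration and the residue $\Res$ of the connection. Let $\Fr(t)$ be the Frobenius structure on $\ch$ for the lift $t\mapsto t^p$.

\begin{theorem}\label{thm:frob}
Let $v$ be a good place.
\begin{enumerate}[(i)]
\item There is an isomorphism $D_{\cris}(L_\chi)\simeq(\ch_0,\ p^{-m}\Fr(0),\ \Fil^{\bullet+m})$. In particular, $\ch_0=D_{-2}\oplus D_{-1}\oplus D_0$ according to Frobenius weights, and the isomorphism carries $U_v$ to a subspace of $D_{-1}$.
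\item Let $\ee$ generate $D_0$, and let $a_v\in K_v$ be the unique element with
\[
\ee+a_v\Res(\ee)\in\Fil^m\ch_0+U_v .
\]
Then the contribution of $v$ to $\hgt_p(L_\chi)$ is $\Tr_{K_v/\Q_p}(a_v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We specialize the relative comparison theorem at a tangential base point; compare~\cite{Olsson}. Put $t=r^2$ and blow up the critical section. The resulting family is semistable over the $r$-line, with total space smooth over $\co_v$. Its logarithmic de Rham cohomology is the pullback of $\ch$, and its log crystalline Frobenius for $r\mapsto r^p$ is the pullback of $\Fr(t)$. In particular $\Fr(0)$ is defined.

Let $R$ be the $p$-adically completed coordinate ring of a small connected affine neighbourhood of $r=0$. Let $\overline R$ be its normalization in the maximal extension unramified outside $pr=0$, and fix compatible roots of $r$ in $\overline R$. Let $\mathbb L$ be the representation of $\Gal(\overline R/R)$ on the degree $n$ $p$-adic cohomology of the fibers. Faltings' comparison theorem for logarithmically smooth families \cite[Theorem~6.2]{Fal} gives an isomorphism
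\begin{equation}\label{eq:faltings}
\mathbb L\otimes_{\Q_p}B_{\cris}(\overline R)\simeq\ch\otimes_RB_{\cris}(\overline R)
\end{equation}
compatible with Galois actions, Frobenius and filtrations. Here $R$ maps to $B_{\cris}(\overline R)$ by $r\mapsto[r^\flat]$. An automorphism that fixes the roots of $r$ acts on the right hand side through the second factor only.

Choose a prime of $\overline R$ above $(r)$. The quotient by this prime is $\co_{\overline K_v}$. The elements of its decomposition group that fix the roots of $r$ form a copy of $\Gal(\overline K_v/K_v)$, and the restriction of $\mathbb L(m)$ to this subgroup is $L_\chi$. The induced map $B_{\cris}(\overline R)\to B_{\cris}$ is equivariant for this subgroup, respects Frobenius and filtrations, and sends $[r^\flat]$ to zero. Base change of~\eqref{eq:faltings} along it gives $L_\chi(-m)\otimes B_{\cris}\simeq\ch_0\otimes B_{\cris}$, and we take Galois invariants. Since $Y$ has good reduction, $D_{\cris}(V)$ is pure of weight $-1$~\cite{KM}. This gives the decomposition.

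(ii) Write $\varphi=p^{-m}\Fr(0)$. We have $\Res\circ\varphi=p\,\varphi\circ\Res$. Also $\Res\neq0$, because the limit mixed Hodge structure is not pure. So $\Res$ maps $D_0$ onto $D_{-2}$ and kills the other summands. The hyperplane $\Fil^m\ch_0+U_v$ is complementary to $D_{-2}$, so $a_v$ is well defined and independent of $\ee$. We may assume that $\varphi\ee=\ee$.

The Kummer summand $T$ of Section~\ref{sec:local} is $D_{-2}\oplus D_0$, filtered by the line through $\ee+a_v\Res(\ee)$. It is crystalline, so $\tau_v(L_\chi)$ is a unit. The logarithm of a unit is the position of the Hodge line of its Kummer extension relative to the Frobenius splitting \cite[\S3.10]{BK}. Hence
\[
\log_p\tau_v(L_\chi)=\nu\,a_v ,
\]
where the constant $\nu$ compares $\Res$ with the chosen generators of the outer graded pieces.

To find $\nu$, replace $t$ by $\lambda t$ with $\lambda=1+p$. The graded pieces and their generators are unchanged, and so is $\nu$. By Theorem~\ref{thm:compare}, the left hand side changes by $-\log_p\lambda$. The Frobenius lift becomes $t\mapsto\lambda^{p-1}t^p$, so by Taylor's formula $\varphi$ becomes $\varphi\circ\big(1+(p-1)\log_p(\lambda)\Res\big)$. This operator fixes $\ee+\log_p(\lambda)\Res(\ee)$. Thus $a_v$ also changes by $-\log_p\lambda$, and $\nu=1$. Taking the trace finishes the proof.
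\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Adding the local contributions}

Choose a frame and the cycles $A,B$ over $K$. By Theorem~\ref{thm:compare}, we have $L_\chi\simeq E(A,B)$ for every complex embedding and every $\ell$. In particular $L_\chi$ is potentially semistable above $p$, so $\hgt_p(L_\chi)$ is defined, and
\[
\hgt(E(A,B))=\hgt(L_\chi),\qquad\hgt_p(E(A,B))=\hgt_p(L_\chi).
\]
At each prime $\xp$ we have $\val_\xp(E(A,B))=-e_\xp$ for all $\ell$ prime to $\xp$. For a planar model this is Theorem~\ref{thm:planar}, and for an admissible regular model it is~\eqref{eq:index}. So all local indices are rational and independent of $\ell$, and the Beilinson--Bloch pairing is defined. Almost all indices vanish, because $E(A,B)$ is unramified almost everywhere.

Finally, $A$ and $B$ are rationally equivalent to $(-1)^{m-1}Z$ and $Z$. Hence $\langle A,B\rangle=\hgt(Z)$ and $\langle A,B\rangle_p=\hgt_p(Z)$. Since $\log_p\Nm(\xp)=0$ for $\xp\mid p$, the two formulas~\eqref{eq:global} are \eqref{eq:mainR} and~\eqref{eq:mainp}.\qed

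\begin{remark}\label{rem:curves}
For $n=1$ we have $A=P_1-P_2$ and $B=A+\divv(h)$. The number $e_\xp\log\Nm(\xp)$ given by~\eqref{eq:regular} is then the regularized N\'eron pairing of \cite[\S4]{BJS}. By \cite[Theorem~5.2]{BJS}, $e_\xp$ is the right hand side of~\eqref{eq:planar}, computed on a proper regular model with $\Phi$ vertical. So~\eqref{eq:mainR} is the Main Theorem of~\cite{BJS}.
\end{remark}

\subsection{The closed formula for hypersurfaces}

\begin{lemma}\label{lem:nodes}
Let $\overline X_0\subset\PP^{2m}$ be a hypersurface of degree $d$ over the algebraic closure of a finite field. Suppose that it is smooth except for $r\le\min(d+1,\,m(d-2))$ nodes. Then $\Hg^{2m}(\overline X_0,\Q_\ell)$ is spanned by the $m$-th power of the hyperplane class.
\end{lemma}

\begin{proof}
Any $r$ points impose independent conditions on forms of degree at least $r-1$. Lift the equation to a form $F$ over the Witt vectors. Choose forms $G_1,\dots,G_r$ of degree $d$ whose reductions have an invertible matrix of values at the nodes. The critical values of $F+\sum c_iG_i$ near the $r$ nodes are power series in the $c_i$, and their Jacobian matrix reduces to this matrix. By Hensel's lemma we can make them all vanish.

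We obtain a lift of $\overline X_0$ with $r$ nodal sections. Its blow-up along these sections is smooth and proper, and so are the exceptional quadrics. Hence the two fibers of the lift have the same Betti numbers. In characteristic zero, a nodal hypersurface of degree $d$ in $\PP^{2m}$ has $b_{2m}=1$ if its nodes impose independent conditions on forms of degree $md-2m-1$~\cite{Dimca,Schoen}. This applies because $r\le m(d-2)$.
\end{proof}

\begin{proof}[Proof of the corollary]
If $X_0$ has a cusp modulo $\xp$, then $e_\xp=3\val_\xp\Delta$ by Lemma~\ref{lem:cusp}. At any other prime $s$ is a node, so $\xp\nmid\Delta$. The closure of $X_0$ satisfies (P1) by Lemma~\ref{lem:split} and (P2) by Lemma~\ref{lem:nodes}, and $e_\xp=0=3\val_\xp\Delta$. Now apply the main theorem.
\end{proof}

\begin{remark}\label{rem:density}
Let $(n,d)\ne(1,3)$, so that the corollary allows two nodes. In the space of tuples $(f_2,\dots,f_d)$ over $\Q$, its hypothesis on a fiber can fail only where $\Delta=0$ or where there is a second singular point. Both loci are irreducible. The general member of the first has a cusp, and the general member of the second has exactly two nodes. So the hypothesis fails only in codimension at least two. Moreover, tuples with a cusp exist over every finite field. By Ekedahl's sieve~\cite{Eke}, the integral tuples satisfying the hypothesis at all primes have positive density. The hypothesis persists over a number field that splits~$f_2$.
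\end{remark}

\begin{remark}
The plane quartic computed in~\cite{BJS2} has $|\Delta|=(5\cdot43)^2$, with cusps modulo $5$ and $43$. The error term found there, and confirmed numerically, is $6\log(5\cdot43)$. This equals $3\log|\Delta|$, as Lemma~\ref{lem:cusp} predicts.
\end{remark}

\subsection{What remains open}

One would like the main theorem to hold with no hypothesis on models. For $n\ge3$, at a prime without a planar model, we have not shown that the local index is rational and independent of $\ell$. This is a case of Beilinson's conjectures in~\cite{Bei87}, and it is needed even to define $\hgt(Z)$. At such primes we therefore assume an admissible regular model.

Formula~\eqref{eq:mainp} allows bad reduction above $p$. However, we have expressed $\hgt_p(L_\chi)$ through the Gauss--Manin connection only at good places.

\end{document}
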